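\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Semiprime Egyptian fractions by counting]
{Semiprime unit fractions represent every natural number: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Li's theorem that each positive integer
is a sum of reciprocals of distinct \emph{semiprimes} (products of two distinct
primes). The proof applies unchanged to every positive rational $t$ with squarefree
denominator, which is Erd\H{o}s Problem~\#306. Earlier proofs rely on a large
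computation or on the circle method. We instead choose two disjoint sets of
semiprimes greedily, so that the reciprocal subset sums of each fill more than half
of a common grid in $[0,t]$, and finish by the pigeonhole principle. The only
estimate for primes that we need is Chebyshev's $p_n=O(n\log n)$. The same
construction proves Li's gap-free floor conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Egyptian fractions with semiprime denominators}
Fix $\omega\ge2$, and consider finite sums of distinct unit fractions whose
denominators are products of $\omega$ distinct primes. Any such sum has squarefree
denominator. Erd\H{o}s and Graham \cite{EG80} asked whether, for $\omega=2$, all
positive rationals with squarefree denominator arise; this is Problem~\#306 of
\cite{Bloom}. Butler, Erd\H{o}s and Graham \cite{BEG15} showed that all positive
integers arise when $\omega=3$, and conjectured the same for $\omega=2$. Their
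conjecture is the main theorem of \cite{Li26a}.

\begin{theorem}[Li]\label{thm:integer}
Each integer $m\ge1$ is the sum of the reciprocals of finitely many distinct
semiprimes.
\end{theorem}

\subsection{Main result}
Our purpose is a simpler proof of Theorem~\ref{thm:integer}. It makes no use of the
target being an integer, so we prove the following statement, of which
Theorem~\ref{thm:integer} is the case $b=1$.

\begin{theorem}\label{thm:main}
Let $a,b$ be positive integers with $b$ squarefree. Then $a/b$ is the sum of the
reciprocals of finitely many distinct semiprimes.
\end{theorem}

Theorem~\ref{thm:main} is due to Tang \cite{Tang26}, and Li \cite{Li26b} gave a
second proof. The new proof occupies \S\S\ref{sec:prelim}--\ref{sec:base}. Two
further consequences, not needed for either theorem, are drawn in
\S\ref{sec:further}.

\subsection{The earlier proofs, and the new ingredient}

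\paragraph{The induction proof.}
Following \cite{BEG15}, the paper \cite{Li26a} shows that the sums formed from the
first $N$ primes leave no gap in a long central interval. Its induction starts from
a computer check of about $4\cdot10^9$ consecutive values. The step requires an
inequality that is verified by computer for $10\le N\le299$ and by explicit prime
estimates afterwards.

\paragraph{The circle-method proofs.}
The proof in \cite{Li26b}, which streamlines Tang's Lean development, is the
simplest earlier one we know. It reduces to small targets, tunes a bipartite graph
of primes so that a random subgraph has nearly the right mean, and counts
representations by Fourier inversion modulo the product of all the primes involved.
This requires a major-arc estimate and two minor-arc estimates, which rest on a
divisor count and on a rigidity lemma for the Chinese remainder theorem.

\paragraph{The new ingredient.}
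We keep track only of the \emph{number} of distinct subset sums. Let $P$ be the
product of the first few primes, and let $q$ be a much larger prime. By partial
fractions, $1/P$ is a sum of at most $3q/P$ terms $1/(pq)$ with $p\mid P$. The terms
repeat, so this is useless as a representation. It does show, however, that if a
shift by $1/P$ moves many points out of a set, then so does a shift by a single
$1/(pq)$. In our setting this means that, for a suitable $p$, adjoining $pq$
lengthens the range of the subset sums by at most $1/(2q)$, while creating enough
new sums to fill a stretch of the grid of length $1/(3q)$. Doing this for many $q$
gives density at least about $\frac23$, and any density above $\frac12$ is enough
for the pigeonhole principle.

\subsection{Scope and inputs}
The only result quoted without proof is Chebyshev's bound for the $n$-th prime
\cite[Theorem~9]{HW}: there is a constant $C$ with
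\begin{equation}
p_n\le Cn\log n\qquad(n\ge2).\tag{Ch}\label{eq:Ch}
\end{equation}
It implies that $\sum1/p_n$ diverges. No computation is used. The primes in our
representations are very large, and we do not recover the explicit ranges of $N$
obtained in \cite{Li26a}.

\subsection{Relation to other work}
Two of our tools are borrowed. Enlarging a set $S$ of subset sums greedily, by means
of the subadditivity of $x\mapsto|(S+x)\setminus S|$, is the method of Erd\H{o}s and
Heilbronn \cite{EH64} and Olson \cite{Olson68} for residues modulo a prime.
Removing the primes of a denominator from the largest downwards, as in
\S\ref{sec:base}, is the mechanism behind the inductions of \cite{BEG15,Li26a}, and
appears earlier in the work of Croot \cite{Croot99} and Martin \cite{Martin99}. The
general plan of adding dense sets of subset sums built from disjoint pieces is also
familiar; see for instance \cite{CFP21}. Our account of \cite{Tang26} relies on the
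description in \cite{Li26b}.

\section{Notation and the pigeonhole reduction}\label{sec:prelim}

Let $2=p_1<p_2<\cdots$ be the primes, and put
\[
P_N=p_1\cdots p_N,\qquad G_N=\frac1{P_N}\Z,\qquad
Q_N=\{p_jp_n:1\le j<n\le N\}.
\]
For $r\le N$, the group $G_r$ has index $P_N/P_r$ in $G_N$. The \emph{mass} and the
set of \emph{subset sums} of $E\subseteq Q_N$ are
\[
\sigma(E)=\sum_{s\in E}\frac1s,\qquad
L(E)=\{\sigma(F):F\subseteq E\}\ \subseteq\ G_N\cap[0,\sigma(E)].
\]
For $s\in Q_N\setminus E$ we have
\begin{equation}
L(E\cup\{s\})=L(E)\cup\bigl(L(E)+1/s\bigr).\tag{S}\label{eq:S}
\end{equation}

\begin{proposition}[reduction]\label{prop:reduction}
Let $x\in G_N$, and let $E_0,E_1\subseteq Q_N$ be disjoint sets with
$\sigma(E_i)\le x$ and $|L(E_i)|\ge1+\frac12xP_N$ for $i=0,1$. Then
$x\in L(E_0\cup E_1)$.
\end{proposition}

\begin{proof}
Both $L(E_0)$ and $x-L(E_1)$ lie in $G_N\cap[0,x]$, which has $xP_N+1$ elements, so
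they intersect. Hence $x=\sigma(F_0)+\sigma(F_1)=\sigma(F_0\cup F_1)$ for some
$F_i\subseteq E_i$.
\end{proof}

\section{The greedy skeleton}\label{sec:skeleton}

The sets required by Proposition~\ref{prop:reduction} come from the next lemma.

\begin{lemma}[two dense sets]\label{lem:dense}
Let $t>0$ be real. For all sufficiently large $N$ there are disjoint sets
$E_0,E_1\subseteq Q_N$ with
\[
\sigma(E_i)\le t,\qquad |L(E_i)|\ge1+\tfrac35\,tP_N\qquad(i=0,1).
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:integer} and~\ref{thm:main}, assuming
Lemma~\ref{lem:dense}]
As $b$ is squarefree, $a/b\in G_N$ for all large $N$. Apply Lemma~\ref{lem:dense}
and Proposition~\ref{prop:reduction} with $t=x=a/b$.
\end{proof}

We build each $E_i$ from a base set of small mass by adjoining one semiprime at a
time. The step is proved in \S\ref{sec:step} and the base in \S\ref{sec:base}.

\begin{proposition}[growth step]\label{prop:step}
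Let $1\le r\le N$, let $S\subseteq G_N$ be a finite set meeting every coset of $G_r$
in $G_N$, and let $q\ge P_r^2$ be a prime. Then for some $j\le r$,
\[
\Bigl|\Bigl(S+\frac1{p_jq}\Bigr)\setminus S\Bigr|\ \ge\ \frac{P_N}{3q}.
\]
\end{proposition}

\begin{proposition}[base]\label{prop:base}
For every $\varepsilon>0$ there is $r\ge1$ such that, for every $N\ge r$, there are
disjoint sets $D_0,D_1\subseteq\{p_jp_n:n/2\le j<n\le N\}$ with the following
properties for $i=0,1$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma(D_i)\le\varepsilon$;
\item $L(D_i)$ meets every coset of $G_r$ in $G_N$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:dense}, assuming
Propositions~\ref{prop:step} and~\ref{prop:base}]
Take $r$ from Proposition~\ref{prop:base} with $\varepsilon=t/20$. Since
$\sum1/p_n$ diverges and its terms tend to $0$, there are disjoint finite sets
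$V_0,V_1$ of primes exceeding $\max\{P_r^2,p_{2r}\}$ such that
\[
1.8\,t\ \le\ \sum_{q\in V_i}\frac1q\ \le\ 1.9\,t\qquad(i=0,1).
\]
Let $N$ be any index with $p_N\ge\max(V_0\cup V_1)$, and let $D_0,D_1$ be the
corresponding base sets.

For each $i$, start from $E=D_i$ and treat the primes $q\in V_i$ in turn. The set
$S=L(E)$ contains $L(D_i)$, so Proposition~\ref{prop:step} applies and gives an
index $j\le r$. Adjoin $p_jq\in Q_N$ to $E$. Let $E_i$ be the final set.

No adjoined semiprime lies in $D_0\cup D_1$, because $q=p_n$ with $n>2r\ge2j$.
Different primes $q\in V_0\cup V_1$ give different semiprimes, because $q$ is the
larger factor. Thus $E_0$ and $E_1$ are disjoint, and \eqref{eq:S} applies at every
step. The step at $q$ adds at most $1/(2q)$ to the mass and creates at least
$P_N/(3q)$ new subset sums. Therefore
\[
\sigma(E_i)\le\frac t{20}+\frac{1.9\,t}2=t,\qquad
|L(E_i)|\ge1+\frac{1.8\,t}3P_N=1+\frac35\,tP_N.\qedhere
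\]
\end{proof}

\section{The growth step}\label{sec:step}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Write $P=P_r$ and $\lambda(x)=|(S+x)\setminus S|$. The function $\lambda$ is
subadditive:
\[
\lambda(x+y)\le|(S+x+y)\setminus(S+y)|+|(S+y)\setminus S|=\lambda(x)+\lambda(y).
\]

\emph{The shift by $1/P$.} If $y$ is the largest element of $S$ in a coset of $G_r$,
then $y+1/P$ lies in that coset and is not in $S$. Since $S$ meets all $P_N/P$
cosets, $\lambda(1/P)\ge P_N/P$.

\emph{Partial fractions.} For $2\le j\le r$ choose an integer $0\le c_j<p_j$ with
$c_jP/p_j\equiv q\pmod{p_j}$. Then $c_2+\dots+c_r\le p_2+\dots+p_r\le P$. The
integer
\[
q-\sum_{j=2}^rc_j\frac P{p_j}
\]
is divisible by each of $p_2,\dots,p_r$, and it lies in $[0,q]$ because $q\ge P^2$.
So it equals $c_1P/2$ for an integer $0\le c_1\le2q/P$. Dividing by $qP$ and
recalling that $p_1=2$, we get
\[
\frac1P=\sum_{j=1}^r\frac{c_j}{p_jq},\qquad
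\sum_{j=1}^rc_j\le\frac{2q}P+P\le\frac{3q}P.
\]

\emph{Conclusion.} By subadditivity,
\[
\frac{P_N}P\ \le\ \lambda\Bigl(\frac1P\Bigr)\ \le\
\sum_{j=1}^rc_j\,\lambda\Bigl(\frac1{p_jq}\Bigr)\ \le\
\frac{3q}P\,\max_{j\le r}\lambda\Bigl(\frac1{p_jq}\Bigr).\qedhere
\]
\end{proof}

\section{The base: meeting every coset}\label{sec:base}

\subsection{Residue-completeness modulo one prime}
Olson \cite{Olson68} proved that the subset sums of $k$ distinct nonzero residues
modulo a prime $q$ cover $\Z/q\Z$ once $k^2>4q-3$. A much weaker statement is enough
here. For completeness we include its standard proof, which goes back to
\cite{EH64}.

\begin{fact}\label{fact:residues}
Let $X$ be a set of $k$ distinct nonzero residues modulo a prime $q$. If
$k^3\ge8q^2\log q$, then every residue modulo $q$ is the sum of a subset of $X$.
\end{fact}

\begin{proof}
With $\zeta=\exp(2\pi\sqrt{-1}/q)$, the number of subsets with sum $y$ is
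\[
\frac{2^k}q\sum_{h=0}^{q-1}\zeta^{-hy}\prod_{x\in X}\frac{1+\zeta^{hx}}2.
\]
For $h\ne0$ the residues $hx$ are distinct and nonzero, so at least $k/2$ of their
representatives in $(-q/2,q/2]$ exceed $k/4$ in absolute value. Since
$\cos\pi u\le\exp(-4u^2)$ for $|u|\le\frac12$, the product has modulus
$\prod_x|\cos(\pi hx/q)|\le\exp(-k^3/(8q^2))\le1/q$. These $q-1$ terms cannot cancel
the term $h=0$, which equals $1$.
\end{proof}

\subsection{The base sets}
\begin{proof}[Proof of Proposition~\ref{prop:base}]
Put $k_n=\lceil n^{3/4}\rceil$. The series $\sum k_n/n^2$ converges, and
$p_n^2\log p_n=O(n^2\log^3n)$ by \eqref{eq:Ch}. So we can choose $r\ge1$ such that
\[
\sum_{n>r}\frac{2k_n}{n^2}\le\varepsilon,\qquad\text{and}\qquad
4k_n\le n,\quad k_n^3\ge8p_n^2\log p_n\quad\text{for all }n>r.
\]
For $i=0,1$ and $n>r$ define
\[
D_{i,n}=\{p_jp_n:\ n-2k_n\le j<n,\ j\equiv i\ (\mathrm{mod}\ 2)\},\qquad
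D_i=\bigcup_{r<n\le N}D_{i,n}.
\]
The sets $D_{i,n}$ are pairwise disjoint, and $j\ge n/2$ throughout. Each $D_{i,n}$
has $k_n$ elements, all at least $n^2/2$, which gives (i).

For (ii), let $n>r$ and $x\in G_n$. The $k_n$ integers $P_n/s$ with $s\in D_{i,n}$
have the form $P_{n-1}/p_j$. They are distinct and nonzero modulo $p_n$, since
$P_{n-1}$ is a unit and the $p_j<p_n$ are distinct units. By
Fact~\ref{fact:residues}, some $F\subseteq D_{i,n}$ satisfies
$P_n\sigma(F)\equiv P_nx\pmod{p_n}$, that is, $x-\sigma(F)\in G_{n-1}$. Starting
from any element of $G_N$ and doing this for $n=N,N-1,\dots,r+1$, we subtract in
total an element of $L(D_i)$ and arrive in $G_r$.
\end{proof}

This completes the proof of Theorems~\ref{thm:integer} and~\ref{thm:main}.

\section{Further consequences}\label{sec:further}

\subsection{Closure: every \texorpdfstring{$\omega\ge2$}{omega >= 2}}
The next statement was proved for $\omega\ge3$ in \cite[\S8]{Li26a}, from which we
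take the device of dividing by unused primes.

\begin{corollary}
For each $\omega\ge2$, every positive rational $a/b$ with $b$ squarefree is the sum
of the reciprocals of finitely many distinct integers, each a product of $\omega$
distinct primes.
\end{corollary}

\begin{proof}
Let $d$ be a product of $\omega-2$ distinct odd primes not dividing $b$.
Sections~\ref{sec:prelim}--\ref{sec:base} use only that $(p_n)$ is an increasing
sequence of primes which starts with $2$, contains the prime factors of $b$, and
satisfies \eqref{eq:Ch} for some $C$. These properties survive the deletion of the
prime factors of $d$. Hence $ad/b$ is a sum of reciprocals of distinct semiprimes
coprime to $d$. Now divide by $d$.
\end{proof}

\subsection{The gap-free floor conjecture}
Put $B_N=\sigma(Q_N)$, and note that $B_N\ge\frac12\sum_{n=2}^N1/p_n\to\infty$. The
\emph{gap-free floor} $\gamma_N$ is the infimum of those $\gamma$ for which
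$G_N\cap[\gamma,B_N-\gamma]\subseteq L(Q_N)$. Li proved that $\gamma_N\le0.181$ for
$N\ge10$, and conjectured the following \cite[Conjecture~9.1]{Li26a}.

\begin{corollary}
$\gamma_N\to0$ as $N\to\infty$.
\end{corollary}

\begin{proof}
Fix $t>0$, let $N$ be large, and let $E=E_0\cup E_1$ with $E_0,E_1$ as in
Lemma~\ref{lem:dense}. Then $\sigma(E)\le2t$, and Proposition~\ref{prop:reduction}
gives
\[
G_N\cap[t,u]\subseteq L(E)
\]
with $u=\frac65t$. By \eqref{eq:S}, if we adjoin to $E$ an element
$s\in Q_N\setminus E$ with $1/s\le u-t$, this inclusion persists with $u+1/s$ in
place of $u$.

First adjoin all the unused $s\ge5/t$, one at a time. Their total mass is at least
$B_N-2t-\sum_{1\le n<5/t}1/n$, which exceeds $1$ for large $N$. Now $u-t\ge1$, so
all remaining elements of $Q_N$ may be adjoined too. At the end $E=Q_N$ and
$u\ge\frac65t+B_N-2t\ge B_N-t$. Hence $\gamma_N\le t$ for all large $N$. Since
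subset sums are nonnegative, also $\gamma_N\ge-1/P_N$.
\end{proof}

\section*{Use of AI}
The argument and the text were produced by an AI system (Claude). They have not been
checked in a proof assistant.

\end{document}
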